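\documentclass[12pt, reqno, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\Zv}{\underline{\mathbb Z}^v}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\CFR}{\widehat{\mathit{CFR}}}
\newcommand{\Krel}{\mathbf K^{\mathrm{rel}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

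\title[Integral $\widehat{\mathit{HFR}}$ via commutators]{Integral real Heegaard Floer homology\\ via commutators}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bonciocat showed that the hat version of Guth and Manolescu's real Heegaard Floer complex has a relative $\Z/2$-grading, and a family of integral lifts, when two cohomological obstructions vanish. We give a short proof of this theorem. Oriented loops of strips form a central extension of a free abelian group, so coherent orientations exist exactly when that extension is commutative. A splitting principle identifies its commutator with a Stiefel--Whitney number, which we find by counting the intersection points of two curves on a surface.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Real Heegaard Floer homology, due to Guth and Manolescu \cite{GM25}, is an invariant of a 3-manifold with an involution whose fixed set is a link. It adapts the construction of Ozsv\'ath and Szab\'o \cite{OS04} to symmetric Heegaard diagrams, and is the expected counterpart of Li's real monopole Floer homology \cite{Li22}. It was defined over $\FF$, and in general without a grading by parity. Signs are of interest because the invariant with which Miyazawa \cite{Miy23} detected exotic projective planes in $S^4$ is a signed count. Absolute $\Z/2$-gradings for null-homologous branching links were constructed by Srivastava \cite{Sr26}, and on the monopole side by Li and Manolescu \cite{LM26}.

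Bonciocat \cite{Bo26} found the obstructions to relative $\Z/2$-gradings and to integral lifts for the hat version with a basepoint on each component of the link. Both come from a bilinear form on a free abelian group $A$. His proof replaces symmetric products by divisor spaces and compares the resulting pathspace with a space of real $\mathrm{Spin}^c$-structures. It then sets up a two-stage obstruction theory, which is evaluated by gluing sphere and disk bubbles so as to identify a double cover of $O_n\times O_n$.

Here we prove the same theorem without these constructions. The argument rests on three observations.
\begin{list}{$\cdot$}{}
\item Strips from a generator to itself, each with an orientation of its determinant line, form a central extension of $A$ by $\{\pm1\}$. A splitting of the extension gives an integral lift. As $A$ is free abelian, the only obstruction to splitting is the commutator.
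\item The commutator of two elements is an invariant of a torus in the Lagrangian Grassmannian. It vanishes in rank one, and by the Koszul sign rule it obeys the Whitney sum formula. Every such torus deforms to a sum of lines, so the commutator is $w_2$.
\item The tori that occur are swept out by two curves on a surface, and $w_2$ can be read off from their intersection points.
\end{list}

The theorem, and the idea of deriving it from $w_1$ and $w_2$ on the pathspace, belong to \cite{Bo26}. We also follow that paper in describing the real symmetric product by a transfer map, in the exact sequence of Proposition~\ref{prop:A}, and in the treatment of stabilizations. Proposition~\ref{prop:sw} is its Stiefel--Whitney formula in degrees one and two, with a different proof; compare also \cite{CG26}. We prove all of these steps and use no result of \cite{Bo26}. Coherent orientations go back to Floer and Hofer \cite{FH93}, and were classified by their values on periodic domains in \cite{OS04}. The role of $w_2$ in Lagrangian Floer theory is due to de Silva \cite{dS98} and Fukaya, Oh, Ohta and Ono \cite{FOOO}; see also \cite{Sei08, Rez19, AM25}. Lemma~\ref{lem:comm} is a form of their computation, which we derive from the formal properties of determinant lines.

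\subsection{Precise statement of the main result}

\textsc{Setup.} Let $\cY=(Y,\tau)$ be a closed connected oriented 3-manifold with an orientation-preserving involution, whose fixed set is a link $C=C_1\cup\dots\cup C_k$ with $k\ge1$. Fix basepoints $w_i\in C_i$, written collectively as $\vec w$. Let $W$ be the complement in $Y'=Y/\tau$ of an open tubular neighborhood of $C$. The double cover of $W$ is classified by some $v\in H^1(W;\FF)$, and $\Zv$ is the local system with fiber $\Z$ and monodromy $(-1)^v$.

\begin{DEF}
Put $A=H^1(W,\partial W;\Zv)$ and $A^\vee=\mathrm{Hom}(A,\Z/2)$. For $a,b\in A$ define elements of $\Z/2$ by
\[ F(a,b)=\int_W a\smile b\smile v,\qquad Q(a,b)=F(a,b)+F(a,a)F(b,b). \]
\end{DEF}

\begin{DEF}
Let $G$ be an abelian group and $\kappa\in G$. A \emph{relatively $(G,\kappa)$-graded complex} over a ring $R$ consists of a $G$-torsor $X$, modules $C_\xi$ for $\xi\in X$, and maps $\partial:C_\xi\to C_{\xi+\kappa}$ with $\partial^2=0$. A chain map is an isomorphism of torsors $\phi$ together with maps $C_\xi\to C'_{\phi(\xi)}$ commuting with $\partial$. Two chain maps with the same $\phi$ are homotopic if they differ by $\partial H+H\partial$, where $H$ has degree $-\kappa$. The homotopy category is denoted $\Krel(R,G,\kappa)$.
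\end{DEF}

\begin{THM}[Main result; Bonciocat]\label{thm:main}
Let $\fs$ be a real $\mathrm{Spin}^c$-structure on $\cY$ relative to $\vec w$, and let $\CFR(\cY,\fs;\FF)$ be the Guth--Manolescu complex with basepoints $\vec w$.
\begin{enumerate}
\item[(i)] If $F(a,a)=0$ for all $a\in A$, this complex has a relative $\Z/2$-grading. The isomorphism type of the graded complex in $\Krel(\FF,\Z/2,1)$ is an invariant of $(\cY,\fs)$.
\item[(ii)] If $Q=0$, there is a relatively $(A^\vee,0)$-graded complex $\CFR(\cY,\fs;\Z[\cO])$ over $\Z$, each homogeneous piece of which reduces modulo $2$ to $\CFR(\cY,\fs;\FF)$. Its isomorphism type in $\Krel(\Z,A^\vee,0)$ is an invariant of $(\cY,\fs)$.
\item[(iii)] Both hypotheses hold exactly when $F=0$. In that case the complexes in \textup{(i)} and \textup{(ii)} have a common refinement, whose isomorphism type in $\Krel(\Z,\Z/2\times A^\vee,(1,0))$ is an invariant of $(\cY,\fs)$.
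\end{enumerate}
\end{THM}

We also recover the converse from \cite{Bo26}: the hypotheses are necessary for gradings and orientations that are compatible with all strips, holomorphic or not (Theorem~\ref{thm:obs}).

\begin{RMK}
Relative structures are the ones that index the summands in the proof in \cite{Bo26}. They agree with ordinary real $\mathrm{Spin}^c$-structures when $C$ is connected. In general, the summand of an ordinary structure is the direct sum of finitely many relative ones.
\end{RMK}

\subsection{Outline of the paper}
In \S\ref{sec:sym} we compute the low homotopy groups and Stiefel--Whitney classes of real symmetric products. In \S\ref{sec:heeg} we recall the theory over $\FF$ and identify $A$ with the fundamental group of the pathspace, whose components are treated in \S\ref{sec:spinc}. The commutator is computed in \S\ref{sec:index}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

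\section{Real symmetric products}\label{sec:sym}

Let $\Sigma$ be a closed connected Riemann surface of genus $g$, with an antiholomorphic involution $\tau$ whose fixed circles are $C_1,\dots,C_k$, and let $w_i\in C_i$. Put
\[ \Sigma^\circ=\Sigma\setminus\vec w,\qquad \Sigma'=\Sigma/\tau,\qquad d=g+k-1,\qquad M=\Sym^d\Sigma^\circ, \]
and let $M^R\subset M$ be the fixed set of $\tau$. The \emph{transfer} $\tr$ sends a point or path in $\Sigma'$ to the sum of its two lifts, so that a point of $C$ is doubled. \emph{Except where we recall background or say otherwise, we assume $g\ge7$.} Smaller genus is handled by stabilization in \S\ref{sec:proof}.

We use the following fact \cite{Ong03}. If $X$ is a finite connected graph, $\Sym^mX$ is homotopy equivalent to the $m$-skeleton of a torus of dimension $b_1(X)$. In particular $\pi_j\Sym^mX=0$ for $1<j<m$. For $m\ge2$ we have $\pi_1\Sym^mX=H_1(X)$, a loop being sent to the 1-cycle it sweeps out.

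\begin{PROP}\label{prop:sym}
The following hold.
\begin{enumerate}
\item[(i)] $\pi_1M=H_1(\Sigma^\circ)$ and $\pi_2M=\pi_3M=0$.
\item[(ii)] Each component of $M^R$ has $\pi_1=H_1(\Sigma')$ and $\pi_2=0$. Its inclusion in $M$ induces the transfer on $\pi_1$, and this map is injective.
\item[(iii)] Let $p$ be a path in $M$ with endpoints on $M^R$. If the 1-cycle swept out by $p-\tau p$ is null-homologous in $\Sigma^\circ$, then $p$ is homotopic rel endpoints to a path in $M^R$.
\end{enumerate}
\end{PROP}

\begin{proof}
Retract $\Sigma'\setminus\vec w$ onto a graph $\Gamma'$ meeting each boundary arc $C_i\setminus w_i$ in one vertex. This lifts to an equivariant deformation retraction of $\Sigma^\circ$ onto a graph $\Gamma$, on which $\tau$ fixes $k$ vertices and nothing else. We may therefore replace $\Sigma^\circ$ by $\Gamma$, and (i) follows.

An invariant point of $\Sym^d\Gamma$ is uniquely of the form $\tr x'+z$, where $z$ is a sum of $\ell\le k$ distinct fixed vertices, $x'\in\Sym^m\Gamma'$, and $2m+\ell=d$. Each $z$ gives one component of the fixed set, homeomorphic to $\Sym^m\Gamma'$. Since $m\ge(g-1)/2\ge3$, and $\tr$ is injective on cellular chains, we obtain (ii).

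For (iii), subdivide so that the endpoints $x,y$ of $p$ are sums of vertices. The path sweeps out a cellular 1-chain, which determines its homotopy class by (i). As $\Gamma$ has no 2-cells, the hypothesis says that this chain is invariant, so it equals $\tr p'$ for some chain $p'$ on $\Gamma'$. From $y-x=\tr\partial p'$ we get $x=\tr x'+z$ and $y=\tr y'+z$ with the same $z$, and $\partial p'=y'-x'$. Any path from $x'$ to $y'$ in $\Sym^m\Gamma'$ can be corrected by a loop so that it sweeps out $p'$. Its transfer, plus $z$, is the required path.
\end{proof}

Write $h\cdot h'$ for the mod 2 intersection number on $\Sigma'$.

\begin{PROP}\label{prop:sw}
Let $f:T^2\to M^R$ be a map whose restrictions to the two circle factors represent $h,h'\in H_1(\Sigma')$. Then
\[ \langle w_1(M^R),h\rangle=h\cdot h,\qquad \langle f^*w_2(M^R),[T^2]\rangle=h\cdot h'+(h\cdot h)(h'\cdot h'). \]
\end{PROP}

\begin{proof}
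By Proposition~\ref{prop:sym}(ii), a torus in a given component is determined up to homotopy by $h$ and $h'$, so we may choose $f$. Let $S$ be $\Sigma'$ with a closed collar removed, and represent $h,h'$ by transverse closed curves $\gamma,\gamma'$ in $S$. Take
\[ f(s,t)=\tr\big(\gamma(s)+\gamma'(t)\big)+z, \]
where $z$ is a fixed invariant divisor of degree $d-4$ lying over the collar, chosen to land in the right component. A neighborhood of the image in $M^R$ is the product of $\Sym^2S$ with a ball. So we may compute in $\Sym^2S$.

The differential of $S\times S\to\Sym^2S$ gives a map of bundles over $T^2$,
\[ E=\gamma^*TS\oplus\gamma'^*TS\longrightarrow f^*T\Sym^2S. \]
It is invertible except at the finitely many points where $\gamma(s)=\gamma'(t)$. Near such a point choose a complex coordinate on $S$, and put $\sigma=z_1+z_2$ and $\delta=z_1-z_2$. The quotient map becomes $(\sigma,\delta)\mapsto(\sigma,\delta^2)$, with differential $\mathrm{diag}(1,2\delta)$. By transversality, $\delta=\gamma(s)-\gamma'(t)$ winds once around $0$ on a small circle about the point.

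Thus $f^*T\Sym^2S$ is obtained from $E$ by regluing a disk at each such point along the generator of $\pi_1SO(4)$. Each regluing preserves $w_1$ and changes $w_2[T^2]$ by one, for a total change of $h\cdot h'$. Finally $\langle w_1(S),h\rangle=h\cdot h$, so the Whitney formula gives $w_2(E)[T^2]=(h\cdot h)(h'\cdot h')$.
\end{proof}

\section{Real Heegaard diagrams and their pathspaces}\label{sec:heeg}

A \emph{real Heegaard diagram} $\cH$ for $\cY$ consists of a splitting $Y=U_\alpha\cup_\Sigma U_\beta$ whose handlebodies are exchanged by $\tau$, and curves $\alpha_1,\dots,\alpha_d\subset\Sigma$. The curves bound disjoint disks that cut $U_\alpha$ into $k$ balls, each with one basepoint on its boundary. We put $\beta_i=\tau\alpha_i$ and $\Ta=\alpha_1\times\dots\times\alpha_d\subset M$. For a weakly admissible diagram, $\CFR(\cH)$ is the Lagrangian Floer complex of $(\Ta,M^R)$ in $M$, over $\FF$.

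The \emph{pathspace} $\cP$ is the space of paths in $M$ from $\Ta$ to $M^R$. A generator is a constant path, and a \emph{strip} is a path in $\cP$ between generators. We take the following from the construction of the invariant over $\FF$, in any genus \cite[\S\S3--5]{GM25}; see also \cite[\S3]{BGX26} and \cite[\S2]{GM26}. None of it involves signs or gradings.

\begin{enumerate}
\item[(H1)] Each generator $x$ determines a relative real $\mathrm{Spin}^c$-structure $\fs(x)$, and generators joined by a strip determine the same one. The generators with $\fs(x)=\fs$ span the summand $\CFR(\cH,\fs)$.
\item[(H2)] Up to equivariant ambient isotopy, any two admissible diagrams are related, through admissible diagrams, by real isotopies, real handleslides, and real stabilizations near basepoints and their inverses. (A stabilization elsewhere can be brought near a basepoint by handleslides over the new curves.)
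\item[(H3)] Under a real isotopy, a real handleslide \cite{Per08}, or a change of auxiliary data, $\Ta$ moves through Lagrangian tori while $M^R$ stays fixed. The complexes are related by continuation maps $\Phi,\Psi$, inverse to each other up to the usual homotopies. Generators joined by a continuation strip have the same $\fs$.
\item[(H4)] A stabilization adds a standard diagram for $S^3$, which has a single generator $c$. For suitable almost complex structures, the new generators and holomorphic strips are exactly the $x+c$ and $u+c$, with $x$ and $u$ the old ones. Moreover $\fs(x+c)=\fs(x)$.
\end{enumerate}

\begin{PROP}\label{prop:A}
Intersection with $\Sigma'$ identifies $A$ with the kernel of the composite
\[ H_1(\Sigma')\xrightarrow{\ \tr\ }H_1(\Sigma^\circ)\longrightarrow H_1(U_\alpha). \]
In particular $A$ is free abelian. Under this identification, $F(a,b)=a\cdot b$.
\end{PROP}

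\begin{proof}
The surface $S=\Sigma'\cap W$ is $\Sigma'$ minus a collar, and $W\setminus S\simeq U_\alpha$. The double cover is trivial over $W\setminus S$, and crossing $S$ exchanges the sheets. Hence $S$ is Poincar\'e dual to $v$, and $\Zv|_S$ is the orientation system of the normal bundle of $S$.

Duality gives $A=H_2(W;\Zv)$, and the Thom isomorphism gives $H_2(W,W\setminus S;\Zv)=H_1(S;\Z)$. The exact sequence of the pair becomes
\[ 0=H_2(U_\alpha)\longrightarrow A\longrightarrow H_1(\Sigma')\longrightarrow H_1(U_\alpha). \]
The map out of $A$ intersects a 2-cycle with $S$. The last map sends a loop to the boundary of the normal interval bundle over it, which consists of its lifts to $\Sigma$. These occur with the same sign, because the coefficients change sign across $S$. So the last map is the transfer. Since $S$ is dual to $v$, we have $F(a,b)=\int_Sa\smile b=a\cdot b$.
\end{proof}

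\begin{PROP}\label{prop:path}
Every component of $\cP$ has $\pi_2=0$. Evaluation at the endpoint on $M^R$ identifies its fundamental group with $A\subset H_1(\Sigma')$.
\end{PROP}

\begin{proof}
The fibration $\cP\to\Ta\times M^R$ has fiber $\Omega M$. By Proposition~\ref{prop:sym}, its exact sequence gives $\pi_2\cP=0$ and
\[ \pi_1\cP=\{(p,h)\in H_1(\Ta)\times H_1(\Sigma') : p=\tr h\text{ in }H_1(\Sigma^\circ)\}. \]
Up to homotopy, $U_\alpha$ is $\Sigma^\circ$ with disks attached along the $\alpha_i$, and $H_2(U_\alpha)=0$. So the sequence $0\to H_1(\Ta)\to H_1(\Sigma^\circ)\to H_1(U_\alpha)$ is exact. Now apply Proposition~\ref{prop:A}.
\end{proof}

\section{Components and real \texorpdfstring{$\mathrm{Spin}^c$}{Spin-c}-structures}\label{sec:spinc}

We need the converse of (H1). It is close to the discussion of real domains in \cite[\S3]{GM25}, and we include a proof. Recall that $\fs(x)$ is defined by a nowhere vanishing vector field $V$ with $\tau^*V=-V$, obtained by modifying the gradient of a symmetric Morse function near the flow lines through $x$ and $\vec w$. The difference of two relative structures is a line bundle with a conjugate-linear lift of $\tau$, trivialized at $\vec w$. Call a trivialization \emph{real} if it carries this lift to complex conjugation.

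\begin{PROP}\label{prop:spinc}
Generators $x,y$ with $\fs(x)=\fs(y)$ lie in the same component of $\cP$.
\end{PROP}

\begin{proof}
Let $K$ be the oriented link formed by the flow lines through $x$ minus those through $y$. The two vector fields agree outside an invariant tubular neighborhood $\nu$ of $K$. So the line bundle $\fs(x)-\fs(y)$ has a real trivialization over $Y\setminus\nu$. The obstruction to extending it over $\nu$ is Poincar\'e dual to $\pm K$, by the local computation in \cite[Lemma~2.19]{OS04}.

By hypothesis there is also a global real trivialization, agreeing with the first at $\vec w$. Their ratio is a map $f:(Y\setminus\nu,\vec w)\to(S^1,1)$ with $f\circ\tau=\bar f$. Up to sign, its Poincar\'e dual is a class $E\in H_2(Y\setminus\vec w,K)$ with $\partial E=K$ and $\tau_*E=-E$.

Now $Y\setminus\vec w$ deformation retracts equivariantly onto the union of $\Sigma^\circ$ with the $\alpha$- and $\beta$-disks. This is a 2-complex containing $K$, so $E$ is a 2-chain in it with $\tau E=-E$. The part of $E$ in $\Sigma^\circ$ therefore has boundary $p-\tau p$, where $p$ is the chain swept out by a path in $\Ta$ between $x$ and $y$. By Proposition~\ref{prop:sym}(iii), this path is homotopic to one in $M^R$. The homotopy is a strip.
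\end{proof}

Thus $\CFR(\cH,\fs)$, unless it is zero, is spanned by the generators in one component of $\cP$.

\section{Index theory for gradings and orientations}\label{sec:index}

We consider Cauchy--Riemann operators on $\R\times[0,1]$ whose Lagrangian boundary conditions are constant and transverse near both ends. An example is the linearized operator $D_u$ of a strip $u$. We use only the following standard properties; see \cite{FH93} and \cite[\S11]{Sei08}.

\begin{enumerate}
\item[(D1)] In a family, $\ind D$ is locally constant and the lines $\det D$ form a bundle. Up to contractible choice, $D$ is determined by the symplectic bundle and the boundary conditions.
\item[(D2)] The index is additive under gluing. There are isomorphisms $\det D\otimes\det D'\cong\det(D\#D')$, continuous in families and associative on orientations. The operator of a constant strip is invertible, and gluing it to itself preserves its canonical orientation.
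\item[(D3)] There are isomorphisms $\det D\otimes\det E\cong\det(D\oplus E)$. The two resulting identifications of $\det D\otimes\det E\otimes\det D'\otimes\det E'$ with $\det\big((D\#D')\oplus(E\#E')\big)$ differ by the Koszul sign $(-1)^{\ind E\,\ind D'}$.
\item[(D4)] Let $\Lambda_n=U(n)/O(n)$ be the Lagrangian Grassmannian, based at $i\R^n$. For a based loop $\lambda$, the operator $D_\lambda$ with boundary conditions $\R^n$ and $\lambda$ has index equal, up to sign, to the Maslov index of $\lambda$. Its parity is $w_1(\lambda)$. Here and below, Stiefel--Whitney classes on $\Lambda_n$ are those of the tautological bundle.
\end{enumerate}

\subsection{Gradings and coherent orientations}
Fix a component of $\cP$ containing a generator. For generators $x,y$ in it, let $\cG(x,y)$ be the set of homotopy classes of pairs $(u,o)$, where $u$ is a strip from $x$ to $y$ and $o$ is an orientation of $\det D_u$. Since $\pi_2\cP=0$, each component of the space of strips is simply connected. So each class of strips has exactly two lifts to $\cG(x,y)$, exchanged by reversing $o$. We denote this reversal by a minus sign.

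By (D2), gluing makes $\cG$ a connected groupoid. The identities are the canonically oriented constant strips, and a reversed strip with one of its two orientations provides an inverse. By Proposition~\ref{prop:path}, the group $\widetilde A=\cG(x,x)$ is a central extension
\begin{equation}\label{eq:ext}
1\longrightarrow\{\pm1\}\longrightarrow\widetilde A\longrightarrow A\longrightarrow1 .
\end{equation}

\begin{DEF}
A \emph{grading} is a $\Z/2$-valued function on the generators such that $\gr(x)-\gr(y)\equiv\ind D_u$ for every strip $u$ from $x$ to $y$. A \emph{coherent orientation} is a functor $\chi:\cG\to\{\pm1\}$ with $\chi(-\phi)=-\chi(\phi)$. It orients each $\det D_u$, compatibly with gluing, by the rule $\chi(u,o)=1$. Two coherent orientations are \emph{cohomologous} if they differ on each $\cG(x,y)$ by $\epsilon(x)\epsilon(y)$, for some sign function $\epsilon$ on the generators. Let $\cO$ be the set of cohomology classes.
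\end{DEF}

These are the abstract gradings and orientations of \cite{Bo26}.

\begin{THM}\label{thm:obs}
Gradings exist if and only if $F(a,a)=0$ for all $a\in A$, and then they form a $\Z/2$-torsor. Coherent orientations exist if and only if $Q=0$. In that case, restriction to $\widetilde A$ identifies $\cO$ with the $A^\vee$-torsor of splittings $\widetilde A\to\{\pm1\}$ of \eqref{eq:ext}.
\end{THM}

\subsection{Calculation of the commutator}
Let $f:T^2\to\Lambda_n$ be a based map, with restrictions $\lambda,\mu$ to the circle factors. Cutting the torus open gives a path of loops from $\lambda\#\mu$ to $\mu\#\lambda$. Orient $\det D_\lambda$ and $\det D_\mu$ by $o_\lambda$ and $o_\mu$. Transport along this path takes $o_\lambda\#o_\mu$ to $(-1)^{c(f)}o_\mu\#o_\lambda$, for some $c(f)\in\Z/2$. This number does not depend on $o_\lambda$ and $o_\mu$, and it is invariant under based homotopies of $f$.

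\begin{LEM}\label{lem:comm}
For $n\ge4$ we have $c(f)=\langle f^*w_2,[T^2]\rangle$.
\end{LEM}

\begin{proof}
\emph{Lines.} For $n=1$ both sides vanish. Indeed $\Lambda_1$ is a circle, so its oriented loops form, as in \eqref{eq:ext}, a central extension of $\Z$. Such a group is abelian.

\emph{Sums.} Let $f=f_1\oplus f_2$, and use product orientations. Applying (D3) to $\lambda\#\mu$ and to $\mu\#\lambda$, and then (D4), gives
\[ c(f)=c(f_1)+c(f_2)+w_1(\lambda_1)w_1(\mu_2)+w_1(\mu_1)w_1(\lambda_2). \]
The last two terms add up to $\langle f_1^*w_1\smile f_2^*w_1,[T^2]\rangle$. This is the Whitney formula for $w_2$, so the lemma holds for every sum of lines.

\emph{Every torus deforms to a sum of lines.} Two based maps with the same Maslov indices on the circle factors can be made to agree on the 1-skeleton. They then differ by an element of $\pi_2\Lambda_n\cong\pi_1O(n)=\Z/2$, which is detected by $w_2$. So the class of $f$ is determined by its Maslov indices $(p,q)$ and by $w_2$. For $(s,t)\in\R^2/\Z^2$ put $\ell_{p,q}(s,t)=e^{\pi i(ps+qt)}\,i\R$. Consider the maps
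\[ \ell_{p,q}\qquad\text{and}\qquad\ell_{p,q}\oplus\ell_{1,0}\oplus\ell_{0,1}\oplus\ell_{-1,-1}, \]
padded to rank $n$ by constant lines. Both have Maslov indices $(p,q)$, and the first has $w_2=0$. The second has $w_2\neq0$, because $(1+\xi)(1+\eta)(1+\xi+\eta)=1+\xi\eta$ for the standard basis $\xi,\eta$ of $H^1(T^2;\FF)$. Hence $f$ is homotopic to one of the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
A framing of the torus $\Ta$ gives a symplectic trivialization of $TM|_{\Ta}$ in which $T\Ta=\R^d$. Extend it along every path in $\cP$, continuously in the path. The tangent space to $M^R$ at the far endpoint then defines a map $\theta:\cP\to\Lambda_d$, which pulls the tautological bundle back to $TM^R$. By transversality at the generator $x$, we may arrange that $\theta(x)=i\R^d$. For a loop $u$ at $x$, (D1) identifies $D_u$ with $D_{\theta\circ u}$, compatibly with gluing.

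By (D4) and Propositions~\ref{prop:sw} and~\ref{prop:A}, a loop representing $a\in A$ has index congruent to $a\cdot a=F(a,a)$. Since the index is additive, gradings exist exactly when it is even on all loops, and they are then determined by $\gr(x)$.

Any two elements $a,b\in A$ commute, so they span a based torus $f:T^2\to\cP$. The commutator of their lifts to $\widetilde A$ is $(-1)^{c(\theta\circ f)}$. By Lemma~\ref{lem:comm} and the same two propositions,
\[ c(\theta\circ f)=a\cdot b+(a\cdot a)(b\cdot b)=Q(a,b). \]
So $\widetilde A$ is abelian exactly when $Q=0$. A split central extension of $A$ is abelian. Conversely, if $\widetilde A$ is abelian, lifting a basis of $A$ splits \eqref{eq:ext}. Two splittings differ by a unique element of $A^\vee$.

Finally, choose a morphism $\phi_y\in\cG(x,y)$ for each generator $y\ne x$. A coherent orientation amounts to a splitting $\widetilde A\to\{\pm1\}$ together with arbitrary signs $\chi(\phi_y)$. Changing these signs is precisely the cohomology relation.
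\end{proof}

The action of $A^\vee$ on $\cO$ does not depend on $x$, since the identification in Proposition~\ref{prop:path} commutes with change of basepoint.

\section{Proof of the main result}\label{sec:proof}

We first recall how orientations produce signs \cite{FH93, OS04}. Consider a rigid solution of the Floer equation, of a continuation equation, or of a one-parameter family of continuation equations. Its determinant line has a natural orientation, given respectively by translation, by invertibility, or by the parameter. Comparison with a coherent orientation gives it a sign. If one-dimensional moduli spaces degenerate only by breaking, the signed counts satisfy
\begin{equation}\label{eq:ids}
\partial^2=0,\qquad\partial\Phi=\Phi\partial,\qquad\Psi\Phi-1=\partial H+H\partial,
\end{equation}
and likewise for $\Phi\Psi$. The signs in these identities involve only the indices $1,0,-1$ of the solutions counted, so no grading is needed. There is no bubbling in our case, because $\pi_2M=0$ and both Lagrangians are $\pi_1$-injective.

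\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Construction.} Let $\cH$ be admissible, with $g\ge7$. If no generator represents $\fs$, take the zero complex over the trivial torsor. Otherwise, by Proposition~\ref{prop:spinc}, we may apply Theorem~\ref{thm:obs} to the component of $\cP$ that contains these generators.

In case (i), index the complex by the torsor of gradings, assigning to $\gr$ the span of the generators with $\gr(x)=0$. The differential counts strips of index one, so it has degree $1$. In case (ii), index by $\cO$, assigning to a class the integral complex of a representative $\chi$. It reduces modulo $2$ to $\CFR(\cH,\fs)$. Cohomologous representatives give isomorphic complexes, via $x\mapsto\epsilon(x)x$. The first claim of (iii) is immediate from the definition of $Q$, and for the refinement we do both constructions over the product torsor.

A diagram with $g<7$ has the same complex as its stabilizations, by (H4), and we use the construction for one of those.

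\emph{Reduction to large genus.} Connect two diagrams by moves as in (H2). Stabilize every diagram in the sequence in the same way, in a small neighborhood of $w_1$ untouched by the moves, until all genera are at least $7$. Ambient isotopies carry the whole construction along and act trivially on $A$. It remains to treat (H3) and (H4) for $g\ge7$.

\emph{Continuation.} Let $L_r$, for $r\in[0,1]$, be the family of tori in (H3). Let $\cP_I$ be the space of pairs consisting of $r$ and a path from $L_r$ to $M^R$. The pathspaces at $r=0$ and $r=1$ include into $\cP_I$ as homotopy equivalences, commuting with evaluation on $M^R$. So each component of $\cP_I$ has $\pi_2=0$ and $\pi_1=A$, compatibly with both ends. All the solutions counted in \eqref{eq:ids} are paths in $\cP_I$.

Fix a component of $\cP_I$, and form the groupoid $\cG_I$ as before, using its generators at both ends as objects. Suppose first that both ends contribute. They then have the same $\fs$, and their groupoids are full subgroupoids of the connected groupoid $\cG_I$. A grading is determined by its value on one object, and a class of coherent orientations by its restriction to one automorphism group. Hence both extend uniquely from either end to $\cG_I$. This gives isomorphisms between the $\Z/2$-torsors at the two ends, and between the $A^\vee$-torsors.

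Each coherent orientation on $\cG_I$ makes $\Phi$ and $\Psi$ inverse homotopy equivalences over $\Z$, by \eqref{eq:ids}. These maps count solutions of index $0$, and the homotopies count solutions of index $-1$, so all have the correct degree for any grading on $\cG_I$. We obtain an isomorphism in the relevant category $\Krel$.

If only one end contributes, then $\Phi=\Psi=0$ on this component, and \eqref{eq:ids} shows that its complex is contractible. For the same reason, the summand with the same $\fs$ at the other end is zero or contractible. Any isomorphism of torsors then gives an isomorphism in $\Krel$.

\emph{Stabilization.} Removing a small disk around the basepoint, containing the site of the stabilization, does not change the homotopy type of $\cP$. We may then send any strip $u$ to $u+c$. Its operator is the direct sum of $D_u$ with the invertible operator of the constant strip at $c$. So the index and the determinant line are unchanged, and by (D3) this identification commutes with gluing. We obtain a functor from the old groupoid to the new one, which is bijective on objects.

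A class in $A=H_2(W;\Zv)$ is represented by a cycle missing the ball in which the stabilization takes place. Such a cycle meets the old and new surfaces in the same 1-cycle. The functor therefore induces the identity on $A$, and is an isomorphism of groupoids. It identifies the torsors of gradings and of orientations. By (H4) it also identifies the holomorphic strips, together with their translation directions and hence their signs. So the two upgraded complexes are isomorphic.
\end{proof}

\end{document}
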